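\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\parskip=\medskipamount
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\TT{\mathbb{T}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\def\ba{\mathbf{a}}
\def\bw{\mathbf{w}}
\def\ii{\mathrm{i}}
\def\pd#1#2{\frac{\partial #1}{\partial #2}}
\def\Proof{\noindent{\it Proof:}\ }
\def\qed{\hfill$\Box$}

\begin{document}

\title{Hilbert's fourteenth problem for super-integrable systems:\\
infinitely many generators and Poisson brackets that do not close}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The algebra of all the polynomial constants of motion of a maximally
super-integrable system is considered. In the familiar models it has finitely
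many generators, whose Poisson brackets close polynomially. It is proved that
neither property follows from super-integrability, even for the geodesic flow
of a positive definite metric. First, a family of super-integrable metrics
depending on an arbitrary set of quadratic forms is constructed. Then an
explicit complete analytic metric on $\R^{20}$ is selected whose constants of
motion cannot be generated from a finite set, even if Poisson brackets are
allowed as well as products. The obstruction is located on an elliptic curve.
Finally, a system is exhibited with two constants of motion that belong to no
finitely generated algebra of constants closed under the bracket.
\end{abstract}

%-----------------------------------------------------------
\section{Introduction and main results}

In 2004 Cari\~nena, Ra\~nada, Santander and Senthilvelan \cite{CRSS} extended
the non-linear oscillator of Mathews and Lakshmanan \cite{ML} to $n$ degrees
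of freedom. Their Hamiltonian,
$$
 H_\lambda=\frac12\Bigl[\,\sum_i p_i^2+\lambda\Bigl(\sum_i x_ip_i\Bigr)^2\,\Bigr]
 +\frac{\alpha^2}{2}\,\frac{r^2}{1+\lambda r^2}\,,\qquad r^2=\sum_i x_i^2\,,
$$
describes a harmonic oscillator on a space of constant curvature. It has the
constants of motion
$$
 J_{ij}=x_ip_j-x_jp_i\,,\qquad
 I_{ij}=(1+\lambda r^2)\,p_ip_j+\alpha^2\,\frac{x_ix_j}{1+\lambda r^2}\,,
$$
of which $2n-1$ are functionally independent. They noticed that the Poisson
brackets of these functions appear to be quadratic in the same functions, and
they placed the study of this algebra first among their open problems.

Behind that problem lies a general expectation: a maximally super-integrable
system should carry a {\it polynomial algebra}, that is, a finite list of basic
constants of motion in terms of which the other constants, and in particular
the mutual brackets, are polynomials. Much of the algebraic theory of these
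systems starts from such a list \cite{MPW}. Algebras of this kind were found
on the sphere by Higgs and Leemon \cite{Hi,Le}, and for second order systems
in two and three dimensions by Daskaloyannis \cite{Da} and by Kalnins, Kress
and Miller \cite{KKM}. Several planar systems of higher order are treated in
\cite{TLW}. For the free motion in constant curvature, every polynomial
constant is a polynomial in the linear ones \cite{Th}. Without restrictions on
the order or on the metric, Matveev \cite{Ma} proved in two dimensions that the
bracket of two constants is an {\it algebraic} function of the basic ones.
See \cite[Sec.~8.1]{BKM} for a recent discussion in arbitrary dimension.

Let $H=g^{ab}P_aP_b$ be the geodesic Hamiltonian of a Riemannian metric on a
connected manifold of dimension $n$. By a {\it constant of motion} we always
mean a smooth function on the whole phase space that is polynomial in the
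momenta and Poisson commutes with $H$. We allow complex coefficients, and we
denote the algebra of all constants of motion by $\cA$; it is the algebra of
Killing tensors of the metric. The system is {\it maximally super-integrable}
if $\cA$ contains $2n-1$ functionally independent real elements. For such a
system the expectation above splits into two questions.
\begin{enumerate}
\item[(Q1)] Is there a finite set of constants of motion from which all the
others are obtained by linear combinations, products and Poisson brackets?
\item[(Q2)] Given finitely many constants of motion, can one add finitely many
more so that every bracket of two members of the enlarged set is a polynomial
in its members?
\end{enumerate}
Both answers are affirmative whenever $\cA$ is finitely generated as a
commutative algebra. The questions are therefore mechanical versions of
Hilbert's fourteenth problem. We know of no earlier answer to either of them
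for classical Riemannian systems. We prove that both answers are negative.

\begin{theorem}\label{th1}
For every $n\ge20$ there is a complete real-analytic Riemannian metric on
$\R^n$ whose geodesic flow is Liouville integrable and maximally
super-integrable, and such that no finite subset of $\cA$ generates $\cA$ by
linear combinations, products and Poisson brackets.
\end{theorem}

For $n=20$ the metric is
\begin{equation}\label{metric}
 ds^2=\sum_{j=1}^4dy_j^2+\sum_{i=1}^8
 \frac{dx_i^2+dx_i'^{\,2}}{\sum_{j=1}^4c_{ji}\,(1+\varrho_j^2)}\,,
 \qquad y_j=\varrho_j^2-\varrho_j^{-3}\,,\quad \varrho_j>0\,,
\end{equation}
with
\begin{equation}\label{cmatrix}
 (c_{ji})=\begin{pmatrix}
 11&1&18&18&18&18&5&7\\
 6&6&23&13&18&18&5&7\\
 6&6&18&18&23&13&5&7\\
 6&6&18&18&18&18&6&6
 \end{pmatrix}.
\end{equation}

\begin{theorem}\label{th2}
For every $n\ge130$ there is a Riemannian metric on a convex domain of $\R^n$,
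with coefficients $g^{ab}$ that are affine functions of the coordinates, whose
geodesic flow is Liouville integrable and maximally super-integrable, and which
has two real constants of motion $I$ and $R$ with the following property. No
subalgebra of $\cA$ that is finitely generated as a commutative algebra
contains all the functions
$$
 I\,,\quad \{I,R\}\,,\quad \{\{I,R\},R\}\,,\quad \{\{\{I,R\},R\},R\}\,,\ \dots
$$
\end{theorem}

Thus a finite set of constants that contains $I$ and $R$ never closes a
polynomial algebra, whatever its other members are. In particular, for every
large $d$, the constants of degree at most $d$ cannot be completed to such an
algebra.

The invariant theory that we use has the following sources. The group action
in Sec.~3 is that of Nagata's counterexample \cite{Na}, and its description by
a blown-up projective space is due to Mukai \cite{Mu}. Eight points of $\PP^3$
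that define an elliptic fibration were used by Totaro \cite{To}. Our grading
argument is of the same kind as that of Bernstein, Gelfand and Gelfand for the
cubic cone \cite{BGG}. The vector field $Z$ of Sec.~4, and the test applied to
its first integrals, are modelled on the examples of Roberts \cite{Ro} and of
Daigle and Freudenburg \cite{DF}. Those results do not by themselves answer
(Q1) or (Q2), because a finitely generated algebra can have infinitely
generated subalgebras. What is added here is the construction of the metrics,
the control of {\it all} their constants of motion, and the treatment of the
Poisson bracket.

The article is arranged as follows. In Sec.~2 we introduce the Hamiltonians
\begin{equation}\label{H}
 H=\sum_{j=1}^k\Bigl[\,\pi_j^2+U(y_j)\,F_j(p)\,\Bigr]+F_0(p)\,,
\end{equation}
where the $F_j$ are arbitrary quadratic forms. We prove that they are
super-integrable for two choices of $U$, and that their constants of motion
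continue analytically to points where the metric degenerates. Sec.~3 contains
the proof of Theorem~\ref{th1} in three parts: an infinite sequence of
constants of motion, a geometric interpretation, and a reduction that applies
to every constant. Sec.~4 contains the proof of Theorem~\ref{th2}, and Sec.~5
lists what remains open.

%-----------------------------------------------------------
\section{A family of super-integrable ``free particles''}

Throughout, $(x,y)\in\R^m\times\R^k$ are the coordinates, $(p,\pi)$ are the
conjugate momenta, $n=m+k$, and $\{x_a,p_a\}=\{y_j,\pi_j\}=1$.

\subsection{One degree of freedom}

Consider first
$$
 h=\pi^2+U(y)\,F\,,
$$
where $F\ne0$ is a coupling constant. We look for functions $T$ and $S$,
rational in $\pi$ and $F$, whose time derivatives are
\begin{equation}\label{TS}
 \dot T=1\,,\qquad \dot S=U(y)\,.
\end{equation}
Two potentials with this property will be used.

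\noindent{\bf (i) The linear potential.} For $U(y)=y$ we have $\dot\pi=-F$,
and (\ref{TS}) holds with
$$
 T=-\frac{\pi}{F}\,,\qquad S=-\frac{h\pi-\pi^3/3}{F^2}\,.
$$

\noindent{\bf (ii) A positive potential.} Let
$$
 U(y)=1+\varrho^2\,,\qquad y=\varrho^2-\varrho^{-3}\,,\qquad \varrho>0\,.
$$
Since $y'=dy/d\varrho=2\varrho+3\varrho^{-4}$ is positive, $\varrho$ is an
analytic function of $y$ on the whole real line. Put
$G=h-F=\pi^2+\varrho^2F$, which is conserved, and $q=\pi/\varrho$. Then
$$
 \dot\pi=-\frac{2\varrho F}{y'}\,,\qquad
 \dot q=-\frac{2G}{\varrho^2y'}\,,\qquad F+q^2=\frac{G}{\varrho^2}\,.
$$
It follows that the functions
$$
 T=-\frac{\pi}{F}-\frac{3Fq+q^3}{2G^2}\,,\qquad
 S=T-\frac{G\pi-\pi^3/3}{F^2}-\frac{3q}{2G}
$$
satisfy $\dot T=(2\varrho+3\varrho^{-4})/y'=1$ and
$\dot S=1+(2\varrho^3+3\varrho^{-2})/y'=1+\varrho^2$.

In both cases the denominators of $T$ and $S$ are polynomials in $F$ and $h$.

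\subsection{$n$ degrees of freedom}

As in Eisenhart's lift \cite{Ei}, we now replace the coupling constants by
quadratic forms in new momenta. Let $F_0,\dots,F_k$, $k\ge1$, be real quadratic
forms in $p\in\R^m$, and let $U$ be one of the two potentials above. Let
$\cD\subset\R^k$ be a connected open set on which $F_0+\sum_jU(y_j)F_j$ is
positive definite. Then (\ref{H}) is the geodesic Hamiltonian of a Riemannian
metric on $\R^m\times\cD$. We allow $F_j\equiv0$, so that Euclidean factors are
included.

\begin{proposition}\label{super}
The Hamiltonian (\ref{H}) is Liouville integrable and maximally
super-integrable, with real constants of motion polynomial in the momenta.
\end{proposition}

\Proof The $n$ functions $p_a$ and $h_j=\pi_j^2+U(y_j)F_j(p)$ are independent,
conserved and in involution. Let $T_j$, $S_j$ be the functions of Sec.~2.1,
evaluated at $(y_j,\pi_j)$ and $F=F_j(p)$. If $F_j\equiv0$, take instead
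$T_j=y_j\pi_j/(2h_j)$ and $S_j=0$. Since
$$
 \dot x_a=\pd{F_0}{p_a}+\sum_jU(y_j)\,\pd{F_j}{p_a}\,,
$$
the equations (\ref{TS}) show that
$$
 T_j-T_1\quad(2\le j\le k)\,,\qquad
 \tilde x_a=x_a-T_1\,\pd{F_0}{p_a}-\sum_jS_j\,\pd{F_j}{p_a}\quad(1\le a\le m)
$$
are conserved. The Jacobian matrix of the $2n$ functions
$(p_a;\,h_j,T_j;\,\tilde x_a)$ is block triangular, and it is invertible because
$\{T_j,h_j\}=1$. Hence $p_a$, $h_j$, $T_j-T_1$, $\tilde x_a$ are $2n-1$
independent conserved functions. Their denominators are non-zero polynomials in
the $p_a$ and $h_j$. Clearing these denominators preserves both conservation and
independence. \qed

\subsection{Continuation of the constants of motion}

Written out, the equation $\{\Phi,H\}=0$ is
\begin{equation}\label{eqPhi}
 \sum_j\Bigl[\,2\pi_j\,\pd{\Phi}{y_j}-U'(y_j)F_j\,\pd{\Phi}{\pi_j}
 +U(y_j)\,\{\Phi,F_j\}\,\Bigr]+\{\Phi,F_0\}=0\,.
\end{equation}
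We shall evaluate it outside the region $\cD$. In case (i) let $\Omega=\C$. In
case (ii) let $\Omega$ be a thin simply connected neighbourhood, in the
$\varrho$-plane, of the union of the positive half-axis and the arc of the unit
circle from $1$ to $\ii$. We choose it to avoid $0$ and the roots of
$2\varrho^5+3=0$. In both cases $y$ is a local coordinate at every point of
$\Omega$, the function $U$ is holomorphic on $\Omega$, and we can regard $\cD$
as a subset of $\Omega^k$.

\begin{proposition}\label{cont}
Every constant of motion of (\ref{H}) extends uniquely to a polynomial in
$(p,\pi)$ whose coefficients are smooth on $\R^m\times\Omega^k$ and holomorphic
on $\Omega^k$. The extension satisfies (\ref{eqPhi}), and it is compatible with
products and Poisson brackets.
\end{proposition}

\Proof Write $\Phi=\sum_l\Phi_l$, with $\Phi_l$ homogeneous of degree $l$ in
$\pi$. The part of (\ref{eqPhi}) of degree $l+1$ in $\pi$ is
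\begin{equation}\label{rec}
 2\sum_j\pi_j\pd{\Phi_l}{y_j}=\sum_j\Bigl[\,U'(y_j)F_j\,\pd{\Phi_{l+2}}{\pi_j}
 -U(y_j)\{\Phi_{l+1},F_j\}\,\Bigr]-\{\Phi_{l+1},F_0\}\,.
\end{equation}
We argue by descending induction on $l$, so we may assume that the right-hand
side has been extended.

The operators $\sum_j\pi_j\,\partial/\partial y_j$ and
$\sum_jy_j\,\partial/\partial\pi_j$ generate an action of $\mathfrak{sl}_2$ on
the polynomials in $(y,\pi)$. The polynomials of bidegree $(l+1,l)$ have weight
$-1$, so the first operator is injective on them. Apply this to the Taylor term
of order $l+1$ in $y$ of $\Phi_l$, at each point of $\cD$. It shows that every
$y$-derivative of order $l+1$ of a coefficient of $\Phi_l$ is a linear
combination, with constant coefficients, of $y$-derivatives of order $l$ of the
coefficients of the right-hand side of (\ref{rec}). These derivatives of
$\Phi_l$ therefore extend to $\Omega^k$. They satisfy their compatibility
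conditions on $\cD$, and hence everywhere. As $\Omega^k$ is simply connected,
$l+1$ integrations extend $\Phi_l$ itself, smoothly in $x$. The remaining
statements follow from the identity theorem. \qed

%-----------------------------------------------------------
\section{A twenty-dimensional system}

In this section $U$ is the positive potential (ii), $m=16$, $k=4$, and
$$
 F_0=0\,,\qquad F_j=\sum_{i=1}^8c_{ji}\,(p_i^2+p_i'^{\,2})\,,
$$
with the matrix (\ref{cmatrix}). All the $c_{ji}$ are positive, so we can take
$\cD=\R^4$, and (\ref{H}) is the Hamiltonian of the metric (\ref{metric}). This
metric is complete. Indeed, along a curve of finite length $y$ stays in a
compact set, and over such a set the metric is comparable with the Euclidean
one.

\subsection{An infinite sequence of constants of motion}

The complex linear functions
$$
 u_i=p_i+\ii p_i'\,,\quad v_i=\tfrac12(x_i+\ii x_i')\,,\quad
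 \zeta_i=-\tfrac12(x_i-\ii x_i')\,,\quad \eta_i=p_i-\ii p_i'
$$
are canonical, with $\{u_i,\zeta_i\}=\{v_i,\eta_i\}=1$. We regard $(u,v)$ as
coordinates on $\C^{16}$ and $(\zeta,\eta)$ as their momenta. Then
$F_j=\sum_ic_{ji}u_i\eta_i$. Let $\cU\subset\C^8$ be the span of the rows of
(\ref{cmatrix}). The $F_j$ generate the cotangent lift of the action
\begin{equation}\label{action}
 u_i\mapsto u_i\,,\qquad v_i\mapsto v_i+t_iu_i\,,\qquad t\in\cU\,.
\end{equation}
Let $\ba_1,\dots,\ba_8\in\C^4$ be the columns of
$$
 \begin{pmatrix}
 -1&-1&1&1&-1&-1&1&1\\
 1&1&0&0&-1&-1&2&2\\
 -1&-1&0&0&-1&-1&4&4\\
 1&-1&1&-1&1&-1&5&-5
 \end{pmatrix}.
$$
This matrix and (\ref{cmatrix}) both have rank four, and
$\sum_ic_{ji}\ba_i=0$ for every $j$. Thus $\cU$ is exactly the space of linear
relations among the $\ba_i$, and the vector
$$
 \bw=\sum_{i=1}^8\frac{v_i}{u_i}\,\ba_i
$$
is invariant under (\ref{action}). We write $P_i=[\ba_i]\in\PP^3$.

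For $N=1,2,\dots$ put $\mu=2N^2$ and
\begin{equation}\label{mult}
 d=2\mu\,,\qquad
 (m_1,\dots,m_8)=(\mu,\ \mu,\ \mu+N,\ \mu-N,\ \mu,\ \mu,\ \mu,\ \mu-1)\,.
\end{equation}

\begin{proposition}\label{sequence}
For each $N\ge1$ there is a non-zero form $f_N$ of degree $d$ on $\C^4$ such
that
$$
 \Phi_N=f_N(\bw)\,\prod_{i=1}^8u_i^{\,d-m_i}
$$
is a non-zero polynomial in $(u,v)$. This polynomial is a constant of motion.
\end{proposition}

\Proof Requiring a form of degree $d$ to vanish to order $m_i$ at each $P_i$
imposes $\sum_i\binom{m_i+2}{3}$ linear conditions. We have
$$
 \binom{2\mu+3}{3}-8\binom{\mu+2}{3}=\mu+1\,,
$$
and therefore
$$
 \binom{d+3}{3}-\sum_i\binom{m_i+2}{3}
 =(\mu+1)-N^2(\mu+1)+\frac{\mu(\mu+1)}{2}=\mu+1>0\,.
$$
So there is a non-zero form $f_N$ satisfying these conditions. Then $f_N(\bw)$
has degree at most $d-m_i$ in $v_i/u_i$, so $\Phi_N$ is a polynomial. It is
non-zero because $\bw$ takes every value. It commutes with all the $F_j$ and
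does not depend on $(y,\pi)$, so it satisfies (\ref{eqPhi}). \qed

\subsection{A geometric interpretation}

The curve
$$
 Y^2=4X^3-4X+1\,,
$$
embedded in $\PP^3$ by $(1:X:X^2:Y)$, is a smooth curve $C$ of genus one and a
complete intersection of two quadrics. Its plane sections are linearly
equivalent to $4O$, where the point at infinity $O$ is the origin of the group
law. The points $P_1,\dots,P_8$ lie on $C$. Their coordinates $(X,Y)$ are
$$
 (-1,-1),\ (-1,1),\ (0,1),\ (0,-1),\ (1,-1),\ (1,1),\ (2,5),\ (2,-5)\,.
$$
We need two facts about them.
\begin{enumerate}
\item[(a)] They form four pairs of opposite points. Hence $\sum_iP_i\sim8O$,
and $P_4=-P_3$ in the group law.
\item[(b)] The point $P_3$ has infinite order. It is the point $(0,0)$ of the
curve $y^2+y=x^3-x$, see \cite[Ch.~IV, Example~4.23.8]{Ha}. (The multiple
$7P_3$ has $X=-5/9$, so the Nagell--Lutz theorem applies.)
\end{enumerate}

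Let $\cB$ be the blow-up of $\PP^3$ at the eight points. Its Picard group is
freely generated by the class $L$ of a plane and the exceptional divisors
$E_i$. We denote the strict transform of the curve again by $C$. The torus
$\TT=(\C^*)^9$ acts on $\C^{16}$ by
$$
 (u_i,v_i)\mapsto(\tau_iu_i,\ \tau_0\tau_iv_i)\,,
$$
and this action normalizes (\ref{action}). Let $\cV\subset\C^{16}$ be the open
set formed by the points of the following two types:
\begin{itemize}
\item all the $u_i$ are non-zero, and $\bw$ is not a multiple of any $\ba_i$;
\item exactly one $u_i$ vanishes, $v_i\ne0$, and
$\sum_{j\ne i}(v_j/u_j)\,\ba_j$ is not a multiple of $\ba_i$.
\end{itemize}
The next statement is Mukai's description \cite{Mu} of the quotient. We include
the verification.

\begin{proposition}\label{torsor}
The map $(u,v)\mapsto[\bw]$ extends to a principal bundle $\cV\to\cB$ with group
$\cU\rtimes\TT$. Hence $\cW=\cV/\cU$ is a principal $\TT$-bundle over $\cB$. The
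character $\tau_0^{\,d}\prod_i\tau_i^{\,d-m_i}$ corresponds to the divisor class
$dL-\sum_im_iE_i$, for all integers $d$, $m_i$.
\end{proposition}

\Proof Where all the $u_i$ are non-zero, we use $\tau_1,\dots,\tau_8$ to make
them equal to $1$. Then $\bw=\sum_iv_i\ba_i$, and the remaining group
$\cU\rtimes\C^*$ acts simply transitively on the fibres of $v\mapsto[\bw]$.

Now consider a neighbourhood of $E_1$; the other divisors are treated in the
same way. After relabelling, $\ba_1,\dots,\ba_4$ is a basis of $\C^4$. Then
$\cU$ projects isomorphically onto the last four coordinates. So unique elements
of $\cU$ and values of $\tau_1,\dots,\tau_8$ bring a point to the form
$$
 u_2=\dots=u_8=1\,,\qquad v_1=1\,,\qquad v_5=\dots=v_8=0\,.
$$
The remaining coordinates are $u_1$ and $v'=(v_2,v_3,v_4)\ne0$. The remaining
group acts by $(u_1,v')\mapsto(\tau_0^{-1}u_1,\tau_0v')$, and in the chosen basis
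$[\bw]=[1:u_1v']$. This is the standard quotient description of the blow-up at
$P_1$, with $E_1=\{u_1=0\}$.

Finally, $u_i$ has character $\tau_i$ and divisor $E_i$. If $\ell$ is a generic
linear form, then $u_1\cdots u_8\,\ell(\bw)$ has character
$\tau_0\tau_1\cdots\tau_8$ and its divisor is a plane. This identifies the
characters with the divisor classes. \qed

Let $\cR$ be the Poisson algebra of regular functions on $T^*\cW$. The lifted
action of $\TT$ preserves the bracket, so
\begin{equation}\label{grading}
 \cR=\bigoplus_{D\in\mathrm{Pic}\,\cB}\cR_D\,,\qquad
 \cR_D\,\cR_{D'}\subset\cR_{D+D'}\,,\qquad
 \{\cR_D,\cR_{D'}\}\subset\cR_{D+D'}\,.
\end{equation}
The curve $C$ restricts the classes that can occur.

\begin{proposition}\label{effective}
If $\cR_D\ne0$, then the line bundle $\cO(D)|_C$ has a non-zero section. In
particular its degree is non-negative, and it is trivial if its degree is zero.
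\end{proposition}

\Proof Let $\mathcal{T}=T\cW/\TT$. This vector bundle on $\cB$ is an extension of
the tangent bundle $T\cB$ by the trivial bundle of rank nine. An element of
$\cR_D$ that is homogeneous of degree $l$ on the fibres of $T^*\cW$ is a section
of $\mathrm{Sym}^l\mathcal{T}\otimes\cO(D)$.

The normal bundle of $C$ in $\PP^3$ is $\cO_C(8O)^{\oplus2}$. Hence its normal
bundle in $\cB$ is
$$
 \mathcal{N}=\cO_C\Bigl(8O-\sum_iP_i\Bigr)^{\oplus2}\,,
$$
which is trivial by (a). The tangent bundle of $C$ is trivial as well. So
$\mathcal{T}|_C$ has a filtration whose quotients are trivial line bundles.

A non-zero section of $\mathrm{Sym}^l\mathcal{T}\otimes\cO(D)$ vanishes along $C$
to some finite order $j\ge0$. Its leading term is a non-zero section of
$$
 \mathrm{Sym}^j\mathcal{N}^*\otimes\bigl(\mathrm{Sym}^l\mathcal{T}\otimes\cO(D)\bigr)\big|_C\,.
$$
This bundle has a filtration all of whose quotients are isomorphic to
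$\cO(D)|_C$. So that line bundle has a non-zero section. \qed

\subsection{Reduction of an arbitrary constant of motion}

We now construct a Poisson homomorphism from the whole algebra $\cA$ to $\cR$.

First, every constant of motion is a polynomial in $(x,x')$. To see this, fix a
degree. The Killing equation is of finite type, so the constants of motion of at
most that degree form a finite-dimensional space. The sixteen translations act
on this space by commuting operators, whose joint eigenvalues form a finite
subset of $\C^{16}$. The rotations of the eight planes $(x_i,x_i')$ are
isometries, so they preserve this subset. They form a connected group whose only
fixed vector is $0$. Hence all the eigenvalues vanish, and the translations act
by nilpotent operators.

Next, let $y^*\in\Omega^4$ be the point with $\varrho_j=\ii$ for all $j$. There
$$
 U=0\,,\qquad U'=\frac{2\ii}{3+2\ii}\ne0\,.
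$$
By Proposition~\ref{cont}, for every $\Phi\in\cA$ the function
$$
 \Phi^*=\Phi\big|_{y=y^*,\ \pi=0}
$$
is well defined, and it is a polynomial on $T^*\C^{16}$. Let
$\Sigma\subset T^*\C^{16}$ be the set $F_1=\dots=F_4=0$. Over $\cV$ it is the
annihilator of the tangent spaces to the orbits of $\cU$. Its quotient by $\cU$
is therefore $T^*\cW$.

\begin{proposition}\label{reduction}
The restriction of $\Phi^*$ to $\Sigma$ is invariant under $\cU$. The resulting
map $\Pi:\cA\to\cR$ preserves products and Poisson brackets.
\end{proposition}

\Proof Differentiate (\ref{eqPhi}) once with respect to $y_j$, and separately
once with respect to $\pi_j$. Then put $y=y^*$, $\pi=0$ and $F_1=\dots=F_4=0$. In
each case one term survives, and we obtain
$$
 \{\Phi^*,F_j\}=0\,,\qquad \pd{\Phi}{y_j}\Big|_{y=y^*,\ \pi=0}=0
 \qquad\hbox{on }\Sigma\,.
$$
The first equation is the invariance. The second holds for all constants of
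motion, so the variables $(y,\pi)$ do not contribute to the bracket of two of
them at these points. Thus $\{\Phi,\Psi\}^*=\{\Phi^*,\Psi^*\}$ on $\Sigma$. By
symplectic reduction, the right-hand side is the bracket of $\Pi\Phi$ and
$\Pi\Psi$ on $T^*\cW$. Products are clearly preserved. \qed

\noindent{\it Proof of Theorem~\ref{th1}:}
Completeness has been checked, and integrability and super-integrability follow
from Proposition~\ref{super}. Suppose that finitely many constants of motion
generate $\cA$ by linear combinations, products and brackets. Their images under
$\Pi$ have finitely many non-zero homogeneous components in (\ref{grading}). Let
$D_1,\dots,D_s$ be the classes of these components.

By (\ref{grading}) and Proposition~\ref{reduction}, the class $D$ of any non-zero
homogeneous element of $\Pi(\cA)$ is a sum of classes $D_i$, with repetitions
allowed. Suppose that $D|_C$ has degree one. By Proposition~\ref{effective},
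exactly one summand has degree one on $C$ and all the others are trivial on $C$.
Hence $D|_C$ is one of the finitely many classes $D_i|_C$.

Now $\Pi\Phi_N$ is non-zero and homogeneous. By Proposition~\ref{torsor} its
class is $dL-\sum_im_iE_i$, with the values (\ref{mult}). By (a), the restriction
of this class to $C$ is
$$
 8\mu\,O-\sum_im_iP_i\ \sim\ P_8-N\,(P_3-P_4)\,.
$$
This is the class of degree one that corresponds to the point $P_8-2NP_3$ of the
group. By (b) these points are all different for $N=1,2,\dots$, which is a
contradiction.

For $n>20$ take $k=n-16$ and $F_j\equiv0$ for $j>4$. This multiplies the metric
by a Euclidean factor. The proofs of Propositions~\ref{super}, \ref{cont} and
\ref{reduction} apply without change, and so does the argument above. \qed

We add two remarks. The first is that the obstruction is local. The metric is
analytic and $\R^n$ is simply connected, so a Killing tensor on any connected
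open subset extends to the whole space. Theorem~\ref{th1} therefore holds on
every such subset.

The second is that $\Phi\mapsto\Phi^*|_{\zeta=\eta=0}$ maps $\cA$ onto the ring of
polynomial invariants of (\ref{action}), and is the identity on that ring. So
Nagata's ring is a retract of the algebra of Killing tensors.
Proposition~\ref{effective} is what shows that Poisson brackets cannot supply its
missing generators.

%-----------------------------------------------------------
\section{Poisson brackets that do not close}

We first exhibit the phenomenon for two commuting vector fields, and then
transfer it to a Hamiltonian of the family (\ref{H}). The notation of Sec.~3 is
not used here.

\subsection{Two commuting vector fields}

On $\R^{25}$, with coordinates $a_i,b_i,A_i,B_i$ $(1\le i\le6)$ and $z$, put
$$
 a=a_1\cdots a_6\,,\quad b=b_1\cdots b_6\,,\quad
 f_i=a_i^3\,b\,,\quad g_i=b_i^3\,a\,,\quad \alpha=a^2b^2\,,
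$$
and let
$$
 Z=\sum_if_i\,\pd{}{A_i}+\sum_ig_i\,\pd{}{B_i}+\alpha\,\pd{}{z}\,.
$$
The rational functions $\sigma_i=A_i/f_i$, $\tau_i=B_i/g_i$ and $t=z/\alpha$ all
have derivative $1$ along $Z$. Hence the functions
$$
 \sigma=\sigma_1\sigma_2+\sigma_3\sigma_4+\sigma_5\sigma_6\,,\qquad
 \tau=\tau_1\tau_2+\tau_3\tau_4+\tau_5\tau_6
$$
satisfy $Z\sigma=\sum_i\sigma_i$ and $Z\tau=\sum_i\tau_i$. We define a second
vector field $Y$ by
\begin{equation}\label{Y}
\begin{gathered}
 Ya_i=\alpha\,a_i\,(t-\sigma_i)\,,\qquad Yb_i=-\alpha\,b_i\,(t-\tau_i)\,,\\
 YA_i=\alpha f_i\,(\tau-3t\sigma_i)\,,\qquad
 YB_i=-\alpha g_i\,(\sigma-3t\tau_i)\,,\qquad
 Yz=2\alpha^2(\tau-\sigma)\,.
\end{gathered}
\end{equation}
Let $\gamma$ be the $z$-axis. Let $\mathfrak m$ be the ideal of $\gamma$, generated
by the $a_i$, $b_i$, $A_i$, $B_i$.

\begin{proposition}\label{fields}
{\rm (i)} The vector field $Y$ is polynomial, it vanishes on $\gamma$, and it
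commutes with $Z$.

{\rm (ii)} If $\chi$ is a polynomial equal to $1$ on $\gamma$, then
$(\chi Y)^Na_1\equiv z^Na_1$ modulo $\mathfrak m^2$ for every $N\ge0$.

{\rm (iii)} Every smooth function $\psi$ with $Z\psi=0$ is constant on $\gamma$.
\end{proposition}

\Proof (i) For $j\ne l$ we have
\begin{gather*}
 \alpha a_it=a_iz\,,\qquad \alpha a_i\sigma_i=(a/a_i)^2\,b\,A_i\,,\qquad
 \alpha f_i\,t\sigma_i=zA_i\,,\\
 \alpha f_i\,\tau_j\tau_l=a_i^3\Bigl(\frac{b}{b_jb_l}\Bigr)^3B_jB_l\,,\qquad
 \alpha^2\tau_j\tau_l=a^2b\,\Bigl(\frac{b}{b_jb_l}\Bigr)^3B_jB_l\,.
\end{gather*}
These expressions, and those obtained by exchanging $(a_i,A_i)$ with $(b_i,B_i)$,
are polynomials in $\mathfrak m$. They are all the terms that appear in (\ref{Y}).

We check $[Z,Y]=0$ on each coordinate. Both $ZY$ and $YZ$ annihilate $a_i$ and
$b_i$. On $A_i$ we find
$$
 YZA_i=Yf_i=\alpha f_i\Bigl[\,3(t-\sigma_i)-\sum_j(t-\tau_j)\Bigr]
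 =\alpha f_i\Bigl[\,\sum_j\tau_j-3t-3\sigma_i\Bigr]=ZYA_i\,.
$$
The computation on $B_i$ is symmetric. Finally,
$$
 YZz=Y\alpha=2\alpha^2\Bigl[\,\sum_j\tau_j-\sum_j\sigma_j\Bigr]=ZYz\,.
$$

(ii) The derivation $\chi Y$ maps every polynomial into $\mathfrak m$. So it
preserves $\mathfrak m^2$, and on $\mathfrak m/\mathfrak m^2$ it commutes with
multiplication by $z$. It sends $a_1$ to $za_1$ modulo $\mathfrak m^2$, and the
claim follows by induction.

(iii) Apply $\prod_i\partial_{a_i}^2\partial_{b_i}^2$ to the equation $Z\psi=0$ and
set all the $a_i$ and $b_i$ equal to zero. The terms containing $f_i$ or $g_i$
disappear, because they are divisible by $a_i^3$ or $b_i^3$. What remains is
$2^{12}\,\partial\psi/\partial z=0$. \qed

\subsection{The Hamiltonian}

Let $\omega=(a_i,b_i,\mu_i,\nu_i,\lambda)$ be $25$ variables, and consider the
polynomial
$$
 \phi(\omega)=\sum_i\mu_if_i+\sum_i\nu_ig_i+\lambda\,\alpha\,.
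$$
It can be evaluated with additions and $51$ multiplications. Ten of them give $a$
and $b$, and thirty-six give the $\mu_ia_i^3$ and $\nu_ib_i^3$. Two more give
$b\sum_i\mu_ia_i^3$ and $a\sum_i\nu_ib_i^3$, and the last three give $ab$, $\alpha$
and $\lambda\alpha$. In other words, there are real linear forms $K_j$, $L_j$ in
$(\omega,\theta_1,\dots,\theta_{j-1})$, $1\le j\le51$, and a real linear form
$L(\omega,\theta)$, such that the recursion $\theta_j=K_jL_j$ yields
$L=\phi(\omega)$.

We take $m=78$ and $k=52$, with momenta
$$
 p=(w,e,r,r')\in\R^{25}\times\R^{51}\times\R\times\R\,,
$$
the linear potential $U(y)=y$, and the quadratic forms
$$
 F_0=r\,L(w,e)\,,\qquad F_j=re_j-K_j(w,e)L_j(w,e)\quad(1\le j\le51)\,,\qquad
 F_{52}=|p|^2\,.
$$
Let $\cD$ be the set of all $y$ for which $F_0+\sum_jy_jF_j$ is positive definite.
It is open and convex, and it is not empty, since we can take $y_{52}$ large. By
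Proposition~\ref{super}, (\ref{H}) is then an integrable and maximally
super-integrable geodesic Hamiltonian in dimension $n=130$.

Put $\omega=w/r$ and $\theta=e/r$. Then
$F_j/r^2=\theta_j-K_j(\omega,\theta)L_j(\omega,\theta)$ for $j\le51$. The difference
$L(\omega,\theta)-\phi(\omega)$ lies in the ideal generated by these polynomials.
Hence
$$
 F_0=r^2\phi(\omega)+\sum_{j=1}^{51}\beta_j\,F_j\,,
$$
where the $\beta_j$ are real polynomials in $(\omega,\theta)$. With $\beta_{52}=0$ and
$\bar y_j=y_j+\beta_j$, the Hamiltonian becomes
\begin{equation}\label{normal}
 H=\sum_{j=1}^{52}\bigl(\pi_j^2+\bar y_jF_j\bigr)+r^2\phi(\omega)\,.
\end{equation}

Where $rr'\ne0$, the $78$ functions $\omega,r,F_1,\dots,F_{52}$ are local coordinates
on the complexified $p$-space. Indeed, their Jacobian matrix is triangular, with
diagonal entries $1/r$, $1$, $r$ and $2r'$. If $\kappa$ is one of these coordinates,
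let $\partial_\kappa$ be the corresponding coordinate vector field and put
$$
 \hat\kappa=\sum_{c=1}^{78}x_c\,\partial_\kappa p_c+\sum_j\pi_j\,\partial_\kappa\beta_j\,.
$$
This is a real polynomial in $x$, $\pi$, $p$, $1/r$ and $1/r'$. The pairs
$(\hat\kappa,\kappa)$ and $(\bar y_j,\pi_j)$ form a system of canonical coordinates. To
see this, regard $(p,y)$ as positions with momenta $(-x,\pi)$. The new variables then
come from the cotangent lift of the point transformation
$(p,y)\mapsto(\omega,r,F,\bar y)$.

We now identify
$$
 A_i=\hat\mu_i\,,\qquad B_i=\hat\nu_i\,,\qquad z=\hat\lambda\,.
$$
The $50$ variables $(\omega,\hat\omega)$ are then canonical coordinates on a cotangent
bundle, with positions $(a_i,b_i,A_i,B_i,z)$ and momenta
$(-\hat a_i,-\hat b_i,\mu_i,\nu_i,\lambda)$. The function $\phi$ is the Hamiltonian of the
cotangent lift of $Z$. The Hamiltonian of the cotangent lift of $Y$ is
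$$
 Y^\sharp=\sum_i\bigl(\mu_i\,YA_i+\nu_i\,YB_i-\hat a_i\,Ya_i-\hat b_i\,Yb_i\bigr)+\lambda\,Yz\,.
$$
Since $[Z,Y]=0$, we have $\{Y^\sharp,\phi\}=0$. As $Y^\sharp$ involves only
$(\omega,\hat\omega)$, the form (\ref{normal}) gives $\{Y^\sharp,H\}=0$. The momenta $r$,
$r'$ and $w$ are conserved too. Therefore
\begin{equation}\label{IR}
 I=r\,a_1\,,\qquad R=(rr')^{4d}\,Y^\sharp
\end{equation}
are real constants of motion, once the integer $d$ is large enough to clear the
denominators. Notice that $I$ is simply one of the components of $w$.

\subsection{Restriction to an invariant submanifold}

Let $\cS$ be the subset of the complexified phase space defined by
$$
 r=1\,,\qquad \hat r=0\,,\qquad F_j=\hat F_j=\bar y_j=\pi_j=0\,,\qquad
 \mu_i=\nu_i=\lambda=\hat a_i=\hat b_i=0\,,
$$
with $(a_i,b_i,A_i,B_i,z)\in\R^{25}$ arbitrary, and with the root
$$
 r'=\ii\,\sqrt{1+|w|^2+|e|^2}
$$
of the equation $F_{52}=0$. We identify $\cS$ with $\R^{25}$.

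\begin{proposition}\label{restrict}
Every $\Phi\in\cA$ has a well defined smooth restriction $\Phi|_\cS$, and restriction
preserves products. There is a polynomial $\chi$, equal to $1$ on $\gamma$, such that
$$
 Z\,(\Phi|_\cS)=0\,,\qquad \{\Phi,R\}\big|_\cS=\chi\,Y(\Phi|_\cS)
$$
for all $\Phi\in\cA$.
\end{proposition}

\Proof On $\cS$ the momenta $w$ and $e$ are real polynomials in the $a_i$ and $b_i$, and
they vanish on $\gamma$. The coordinates $y_j=-\beta_j$ are real. The coordinates $x$ are
real as well. Indeed, $\hat F_{52}=0$ says that the coordinate conjugate to $r'$ vanishes.
The prescribed values of the other $\hat\kappa$ then form an invertible real linear system
for the remaining $x_c$. By Proposition~\ref{cont}, $\Phi$ is defined and smooth for all
real $(x,y)$ and all complex momenta. So it can be restricted to $\cS$.

Hamilton's equations for (\ref{normal}) give
$$
 \dot{\bar y}_j=2\pi_j\,,\quad \dot\pi_j=-F_j\,,\quad \dot{\hat F}_j=\bar y_j\,,\quad
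 \dot{\hat r}=2r\phi\,,\quad \dot{\hat\omega}=r^2\,\nabla\phi\,,
$$
while $\omega$, $r$ and the $F_j$ are constant. Since $\phi$ is linear in
$(\mu_i,\nu_i,\lambda)$, the Hamiltonian vector field of $H$ is tangent to $\cS$, and there
it equals $Z$. This proves the first formula.

The function $Y^\sharp$ vanishes on $\cS$, and its Hamiltonian vector field equals $Y$ there.
So on $\cS$ the Hamiltonian vector field of $R$ is $\chi Y$, where
$$
 \chi=r'^{\,4d}=\bigl(1+|w|^2+|e|^2\bigr)^{2d}\,.
$$
This proves the second formula. \qed

\noindent{\it Proof of Theorem~\ref{th2}:}
Take the system of Sec.~4.2 and the constants (\ref{IR}). Put $I_0=I$ and
$I_{N+1}=\{I_N,R\}$. We have $I|_\cS=a_1$, so Proposition~\ref{restrict} gives
$I_N|_\cS=(\chi Y)^Na_1$. By Proposition~\ref{fields}(ii),
\begin{equation}\label{zN}
 \pd{(I_N|_\cS)}{a_1}=z^N\qquad\hbox{along }\gamma\,.
\end{equation}

Suppose that every $I_N$ is a polynomial in finitely many constants of motion
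$\Phi_1,\dots,\Phi_s$. By Propositions~\ref{restrict} and \ref{fields}(iii), each function
$\Phi_i|_\cS$ is constant on $\gamma$. The chain rule then expresses the left-hand side of
(\ref{zN}) as a linear combination, with {\it constant} coefficients, of the $s$ functions
$$
 \pd{(\Phi_i|_\cS)}{a_1}\Big|_\gamma\,,\qquad i=1,\dots,s\,.
$$
This is impossible, because $1,z,z^2,\dots$ are linearly independent.

For $n>130$ multiply the metric by a Euclidean factor, and set the new coordinates and
momenta equal to zero on $\cS$. \qed

%-----------------------------------------------------------
\section{Final Comments and Outlook}

Maximal super-integrability does not imply the existence of a finite set of basic constants
of motion, even for a complete analytic metric and even if brackets are used to generate new
constants. Nor does it imply that a given finite set of constants can be enlarged to a closed
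polynomial algebra. The closure observed in \cite{CRSS}, and in the other models mentioned in
Sec.~1, must therefore come from further properties of those models.

These results leave several questions open. Firstly, the dimensions $20$ and $130$ come from
the constructions, and we have no reason to think that they are minimal. Secondly, the metric
of Theorem~\ref{th2} is not claimed to be complete, and it would be interesting to have a
complete one. Thirdly, that theorem concerns the sets of constants that contain $I$ and $R$.
It does not exclude that some other, specially chosen, set of $2n-1$ independent constants
lies in a closed polynomial algebra; whether such a set always exists is a separate problem.
Finally, our systems have no periodic motions, and their curvature is not constant. The
arguments above do not decide (Q1) and (Q2) for oscillators all of whose motions are periodic,
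for potentials on spheres and on Euclidean or hyperbolic spaces, or for systems with $2n-1$
quadratic constants of motion. These are the natural classes in which to look for a positive
theorem.

%-----------------------------------------------------------
\end{document}
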